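\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title[Finite and bounded numbers of addresses]{On finite and bounded numbers of addresses in self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Simon and Xiao in the negative. There is a self-similar set on the line, generated by three similarities, in which every point has only finitely many addresses (codings), while every positive integer occurs as the number of addresses of some point. Three is the least possible number of maps. With more maps, all contraction ratios can be taken equal, and the dimensions of such examples are dense in $[0,1]$. The examples come from a one-parameter family in which the addresses of a point are governed by the cliques of a prescribed difference graph on the integers. In this family, the parameters for which every point has finitely many addresses form a complete coanalytic set, and thus not a Borel set. For rational parameters the answer to the question is positive, with a bound in terms of the denominator.
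\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 28A80, 11A63, 03E15}

\section{A question of Simon and Xiao}

\subsection{Introduction and notation}
In 1981, J.~Hutchinson~\cite{hut} showed that a finite family of contractions determines a unique non-empty compact invariant set, whose points are labelled by infinite words. When the pieces of the set overlap, a point may carry several labels. Their number is a basic measure of the amount of overlap. We work on the real line throughout and write $\mathbb{N}=\{1,2,\ldots\}$.

\begin{definition}[IFS, address]
An \emph{iterated function system} (IFS) is a finite family $F=(f_i)_{i\in\Lambda}$ of at least two maps $f_i(y)=r_iy+c_i$ with $0<|r_i|<1$. It is \emph{homogeneous} if all $r_i$ are equal, and \emph{commensurable} if all $|r_i|$ are rational powers of one number. Its \emph{attractor} is the non-empty compact set $K$ with $K=\bigcup_i f_i(K)$. Its \emph{similarity dimension} is the solution $s$ of $\sum_i|r_i|^s=1$. A word $\omega\in\Lambda^{\mathbb{N}}$ is an \emph{address} of $\xi\in K$ if
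\[
\xi=\lim_{n\to\infty}f_{\omega_1}\circ\cdots\circ f_{\omega_n}(0).
\]
\end{definition}

\begin{definition}[Finite and bounded multiplicity]
An IFS has \emph{finite multiplicity} if every point of $K$ has finitely many addresses. It has \emph{bounded multiplicity} if the number of addresses is bounded on $K$.
\end{definition}

Bounded multiplicity is called the uniformly bounded coding condition in~\cite{sx}. K.~Simon and J.-C.~Xiao~\cite[Question~5.1]{sx} asked whether finite multiplicity implies bounded multiplicity. As they point out, compactness does not decide this, since distinct addresses can merge in the limit.

We show in Section~\ref{main} that the answer is negative. In Section~\ref{related} we show that the two properties even differ in descriptive complexity, and we discuss rational parameters. The proofs are collected in Section~\ref{proofs}.

\subsection{Recent results on the question}
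An IFS satisfies the \emph{open set condition} (OSC) if there is a non-empty open set $O$ whose images $f_i(O)$ are pairwise disjoint subsets of $O$. It is classical that OSC implies bounded multiplicity, see~\cite{bg,schief}. An example of Kamalutdinov and Tetenov~\cite{kt} shows that the converse fails. In their example the \emph{critical set} $\bigcup_{i\neq j}f_i(K)\cap f_j(K)$ is a single point. For finite critical sets the question was settled in~\cite[Theorem~1.2]{sx}.

\begin{theorem}[Simon, Xiao (2026)]\label{sx1}
If the critical set is finite, then finite multiplicity and bounded multiplicity are equivalent. If in addition the IFS is commensurable, then both hold.
\end{theorem}

The next result is a consequence of~\cite[Proposition~1.4]{sx}, which rests on work of Feng and Hu~\cite{fh}.

\begin{theorem}[Simon, Xiao (2026)]\label{sx2}
If every point has at most countably many addresses, then $K$ has Hausdorff dimension $s$. In particular $s\leq1$.
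\end{theorem}

Thus a counterexample needs an infinite critical set, and its dimension cannot drop below $s$. In~\cite[Proposition~1.5]{sx} a large critical set without dimension drop is obtained from the maps $y/4$, $y/4+1$ and $y/4+u$, where $u=\sum_{k\geq0}4^{-2^k}$. That system, however, has a point with continuum many addresses.

\section{Finite but unbounded multiplicity}\label{main}

Our main result is the following.

\begin{theorem}\label{A}
There is a real number $\theta\in(0,1)$ such that for the IFS
\[
y\mapsto\frac{y}{100},\qquad y\mapsto\frac{y+1}{100},\qquad y\mapsto\frac{y}{100^{10000}}+\theta
\]
every point of the attractor has finitely many addresses, and for every $k\in\mathbb{N}$ some point has exactly $k$ addresses. There are also homogeneous systems with these two properties, and the Hausdorff dimensions of their attractors are dense in $[0,1]$.
\end{theorem}

In particular, the finiteness of the critical set cannot be removed from the first claim of Theorem~\ref{sx1}, even for homogeneous systems. We have not tried to optimize the constants.

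\begin{remark}
Two maps do not suffice. Assume that $(f_1,f_2)$ has finite multiplicity. Then $K$ is not a point, and $|r_1|+|r_2|\leq1$ by Theorem~\ref{sx2}. Let $U$ be the convex hull of $K$. One of the intervals $f_1(U),f_2(U)\subseteq U$ contains the left endpoint of $U$, and the other contains the right endpoint. Hence their interiors are disjoint and OSC holds.
\end{remark}

We derive Theorem~\ref{A} from a more precise statement. For the rest of the paper fix
\[
p=10^4,\qquad D\in\mathbb{N},\qquad \{0,D\}\subseteq W\subseteq\{0,1,\ldots,D\},
\]
and an integer $b\geq100D$. For $\theta\in[0,1]$ let $F_\theta$ consist of the maps
\[
f_w(y)=\frac{y+w}{b}\quad(w\in W),\qquad\qquad f_*(y)=\frac{y}{b^p}+\theta.
\]
So we add one map to the IFS of a missing digit set. Let $H_\theta$ be the homogeneous IFS that consists of $f_*$ and all compositions $f_{w_1}\circ\cdots\circ f_{w_p}$ with $w_i\in W$. Finally put
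\[
R_0=\{4^u-4^v:\ u,v\in\mathbb{N},\ u>v\}.
\]
We give the power set of $R_0$ the product topology.

\begin{definition}
Let $R\subseteq\mathbb{N}$. A \emph{clique} of $R$ is a set $I$ of non-negative integers such that $j-i\in R$ for all $i<j$ in $I$.
\end{definition}

\begin{theorem}\label{B}
There is a continuous map $R\mapsto\theta_R$ from the subsets of $R_0$ to $(0,1)$ such that the following claims hold for both $F_{\theta_R}$ and $H_{\theta_R}$.
\begin{itemize}
\item[(a)] If every clique of $R$ has at most $k$ elements, then every point has at most $k+1$ addresses.
\item[(b)] If $R$ has a clique with $k$ elements, where $2\leq k<\infty$, then some point has exactly $k+1$ addresses. If $R$ is infinite, then there are also points with exactly one and with exactly two addresses.
\item[(c)] Some point has infinitely many addresses if and only if $R$ has an infinite clique. No point has uncountably many addresses.
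\end{itemize}
\end{theorem}

It remains to choose a set $R$ with arbitrarily large finite cliques and no infinite one. Such sets are familiar from the theory of difference sets in topological dynamics; see~\cite[Chapter~9]{fur} for background.

As in the example from~\cite{sx} quoted above, our parameter lies in the missing digit set. This allows a letter $*$ in an address to be exchanged for a shifted copy of the expansion of $\theta$. Runs of zeros in that expansion determine which exchanges are compatible. The main work is to exclude all other coincidences, including those that involve infinitely many letters $*$ and unbounded carries. Unwanted intersections are removed in~\cite{kt} by a general position argument. We instead choose most digits of $\theta$ at random and use an exponential moment estimate.

\section{Related topics}\label{related}

\subsection{Descriptive complexity}
A subset of a Polish space is \emph{coanalytic} if its complement is a continuous image of a Borel set. It is \emph{complete coanalytic} if, in addition, every coanalytic subset of $\mathbb{N}^{\mathbb{N}}$ is its preimage under some continuous map. Such a set is never Borel, see~\cite{kec}.

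\begin{theorem}\label{C}
The set of $\theta\in[0,1]$ for which $F_\theta$ has finite multiplicity is complete coanalytic. The set of $\theta\in[0,1]$ for which $F_\theta$ has bounded multiplicity is Borel. The same holds for $H_\theta$.
\end{theorem}

Hence no Borel condition on the parameters of an IFS is equivalent to finite multiplicity. This applies already to systems of three maps.

\subsection{Rational parameters}
The parameter in Theorem~\ref{A} must be irrational. Qualitatively this belongs to the theory of systems of finite type~\cite{nw}. We record a quantitative form. The proof uses that inverse branches do not enlarge denominators, and then counts separated points by means of cylinders. This device was used by Schleischitz~\cite[Section~4]{sch} to bound the period lengths of rational points.

\begin{proposition}\label{D}
Let $\theta\in[0,1]$ be rational with denominator $q$, and let $s$ be the similarity dimension of $F_\theta$. Then either some point has continuum many addresses, or every point has at most $p\,(2b^{p+1}q)^s$ addresses.
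\end{proposition}

Our method leaves the following cases open.

\begin{problem}
Does finite multiplicity imply bounded multiplicity if all $r_i$ and $c_i$ are algebraic? Does it if the similarity dimension equals $1$?
\end{problem}

\begin{problem}
Is there a homogeneous IFS of three maps with finite but unbounded multiplicity?
\end{problem}

\section{Proofs}\label{proofs}

\subsection{Addresses and the choice of the parameter}
We call a set $J$ of non-negative integers \emph{spaced} if its distinct elements differ by at least $p$. Read an address for $F_\theta$ from left to right. Let each letter of $W$ occupy one of the positions $1,2,3,\ldots$, and let each letter $*$ occupy $p$ consecutive positions. Let $J$ be the set of those $j$ for which some letter $*$ occupies $j+1,\ldots,j+p$. Put $a_n=0$ if position $n$ is occupied by a letter $*$, and let $a_n\in W$ be the letter at position $n$ otherwise.

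This identifies the addresses for $F_\theta$ with the pairs $(J,a)$, where $J$ is spaced, $a\in W^{\mathbb{N}}$, and
\begin{equation}\label{zero}
a_{j+1}=\cdots=a_{j+p}=0\qquad\text{for all } j\in J.
\end{equation}
The point with address $(J,a)$ is
\begin{equation}\label{point}
\sum_{n\geq1}a_nb^{-n}+\theta\sum_{j\in J}b^{-j}.
\end{equation}
The addresses for $H_\theta$ correspond to the pairs with $J\subseteq p\mathbb{Z}$, and \eqref{point} remains valid for them.

We now define $\theta_R$. For $k\geq0$, \emph{block} $k$ is the set of positions $kp+1,\ldots,kp+p$. A position is \emph{free} if it lies in a block $k\notin R_0\cup\{0\}$ and is neither the first nor the last position of that block. Since
\begin{equation}\label{thin}
|R_0\cap[1,N]|\ll(\log N)^2\qquad(N\geq2),
\end{equation}
the free positions have density $1-2/p$. For the free positions $n$, choose $t_n\in\{0,1\}$ independently and uniformly at random. These digits do not depend on $R$. Given $R\subseteq R_0$, put $t_n=0$ if $n\leq0$ or if $n$ lies in a block $k\in R\cup\{0\}$. Put $t_n=1$ at all remaining positions, and let
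\[
\theta_R=D\sum_{n\geq1}t_nb^{-n}.
\]
For every choice of the free digits, $\theta_R$ lies in $(0,1)$ and depends continuously on $R$.

\begin{lemma}\label{runs}
Let $m\geq1$. Then $t_{m+1}=\cdots=t_{m+p}=0$ if and only if $m\in pR$.
\end{lemma}

\begin{proof}
Every block $k\notin R\cup\{0\}$ begins and ends with the digit $1$. This proves the claim if $p$ divides $m$. Otherwise the positions $m+1,\ldots,m+p$ include the last position of some block $k$ and the first position of block $k+1$. As $R\cup\{0\}\subseteq4\mathbb{Z}$, one of these two positions carries the digit $1$.
\end{proof}

The next proposition is the central step.

\begin{proposition}\label{key}
For almost every choice of the free digits, the following holds simultaneously for all $R\subseteq R_0$. If $(J,a)$ and $(J',a')$ are addresses of the same point for $F_{\theta_R}$, then $|J\setminus J'|\leq1$.
\end{proposition}

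\begin{proof}
For spaced sets $J,J'$ write $\beta_j=\mathbf{1}_J(j)-\mathbf{1}_{J'}(j)$, and let $j_1<j_2<\cdots$ be the indices with $\beta_j\neq0$. Suppose $|J\setminus J'|\geq2$. Then either there are at least three such indices, and we put $h=3$, or there are exactly two and $\beta_{j_1}=\beta_{j_2}=1$, and we put $h=2$. There are only countably many possibilities for $h,j_1,\ldots,j_h$, so we fix these data. We must show that almost surely there are no $R$, no $J,J'$ with these data, and no integers $e_n$ with $|e_n|\leq D$ such that
\begin{equation}\label{coinc}
\theta_R\sum_{j\geq0}\beta_jb^{-j}=\sum_{n\geq1}e_nb^{-n}.
\end{equation}

\emph{Step 1: truncation.} Let $\|y\|$ denote the distance from $y$ to $(b/D)\mathbb{Z}$. This group contains $b\mathbb{Z}$. Since $b/D\geq100$, we have
\begin{equation}\label{half}
\max\{\|y+\tfrac12\|,\|y-\tfrac12\|\}\geq\min\{\|y\|+\tfrac12,\,2\},\qquad y\in\mathbb{R}.
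\end{equation}
Put $\tau=\theta_R/D$. For $1\leq k\leq h+1$ and $n\geq1$ let
\[
B_k=\sum_{j\geq j_k}\beta_jb^{-j},\qquad
Y_k(n)=b^n\Big(\sum_{j_k\leq j\leq n}\beta_jb^{-j}\Big)\Big(\sum_{1\leq l\leq n-j_k}t_lb^{-l}\Big).
\]
If $j_{h+1}$ does not exist, we let $B_{h+1}=Y_{h+1}(n)=0$. Note that $Y_k(n)$ depends only on the $\beta_j$ with $j\leq n$ and the $t_l$ with $l\leq n-j_k$.

We have $|B_k|\leq b^{1-j_k}/(b-1)$ and $\tau\leq1/(b-1)$. The tails of $\tau$ and of $B_k$ omitted in $Y_k(n)$ have absolute value at most $b^{j_k-n}/(b-1)$ and $b^{-n}/(b-1)$, respectively. Hence
\begin{equation}\label{trunc}
|b^nB_k\tau-Y_k(n)|\leq\frac{b+1}{(b-1)^2}<\frac1{90}.
\end{equation}
Let $k\leq h$ and $n>j_k$. Then $b^n(B_k-B_{k+1})\tau=\beta_{j_k}b^{n-j_k}\tau$. Moreover $b^{n-j_k}\tau$ is the sum of $t_{n-j_k}$, a multiple of $b$, and a number in $[0,1/(b-1)]$. So \eqref{trunc} gives
\begin{equation}\label{rec}
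\|Y_k(n)-Y_{k+1}(n)-\beta_{j_k}t_{n-j_k}\|<\frac1{30}.
\end{equation}
This holds for every choice of the digits, whether or not \eqref{coinc} is satisfied.

If \eqref{coinc} is satisfied, then $b^nB_1\tau$ is the sum of $e_n/D$, a multiple of $b/D$, and a number of absolute value at most $1/(b-1)$. In that case \eqref{trunc} gives
\begin{equation}\label{small}
\|Y_1(n)\|\leq\frac{11}{10}\qquad\text{for all } n\geq1.
\end{equation}

\emph{Step 2: a single choice of $R,J,J'$.} In this step $R,J,J'$ are fixed and the free digits are random. Let $G$ be the set of $n\leq N$ for which all of $n-j_1,\ldots,n-j_h$ are free positions. We take $N$ so large that $|G|\geq N/2$. This condition depends only on $j_1,\ldots,j_h$. Put
\[
\gamma_1=0,\qquad \gamma_{k+1}=\gamma_k+\frac{\beta_{j_k}}{2},\qquad
(\rho_1,\rho_2,\rho_3,\rho_4)=\Big(\frac{11}{10},\frac{7}{10},\frac{3}{10},-\frac1{10}\Big).
\]
For $1\leq k\leq h+1$ let $V_k(n)$ be the event $\|Y_k(n)+\gamma_k\|>\rho_k$, and let $M_k$ be the number of $n\in G$ for which it occurs.

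The event $V_{h+1}(n)$ always occurs. For $h=3$ this is because $\rho_4<0$. For $h=2$ it is because $Y_3(n)=0$ and $\gamma_3=1$. Thus
\begin{equation}\label{start}
M_{h+1}\geq N/2.
\end{equation}

Let $1\leq k\leq h$ and $n\in G$, and condition on all $t_l$ with $l<n-j_k$. This determines $y=Y_{k+1}(n)+\gamma_{k+1}$, and so decides $V_{k+1}(n)$. By \eqref{rec}, the number $Y_k(n)+\gamma_k$ lies within $1/30$ of
\[
y+\beta_{j_k}\big(t_{n-j_k}-\tfrac12\big)
\]
modulo $b/D$. Assume that $V_{k+1}(n)$ occurs. Then by \eqref{half}, at least one of the two equally likely values of $t_{n-j_k}$ gives
\[
\|Y_k(n)+\gamma_k\|>\rho_{k+1}+\frac12-\frac1{30}>\rho_k.
\]
So in this case $V_k(n)$ has conditional probability at least $1/2$. It follows that in all cases the random variable
\[
X_n=(4/3)^{\mathbf{1}_{V_{k+1}(n)}}\cdot2^{-\mathbf{1}_{V_k(n)}}
\]
has conditional expectation at most $1$. The variables $X_{n'}$ with $n'<n$ are determined by the digits on which we conditioned. By induction, the product
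\[
\prod_{n\in G}X_n=(4/3)^{M_{k+1}}\,2^{-M_k}
\]
has expectation at most $1$. As $\frac43\cdot2^{-1/4}>\frac{10}{9}$, Markov's inequality yields
\[
\mathbb{P}\big(M_{k+1}\geq L\ \text{and}\ M_k<L/4\big)\leq(9/10)^L,\qquad L>0.
\]
We start from \eqref{start} and apply this for $k=h,\ldots,1$, with $L=N/2$, then $L=N/8$, and finally $L=N/32$ if $h=3$. The result is
\begin{equation}\label{prob}
\mathbb{P}(M_1=0)\leq3\,(9/10)^{N/32}\leq3e^{-0.003N}.
\end{equation}

\emph{Step 3: all choices.} By \eqref{small}, a relation \eqref{coinc} forces $M_1=0$. As a set of sequences of free digits, the event $M_1=0$ depends only on the intersections of $R$, $J$ and $J'$ with $[0,N]$. A spaced set has at most one element among any $p$ consecutive integers. By this and \eqref{thin}, the number of possible triples of intersections is at most
\[
(p+1)^{2N/p+2}\cdot2^{|R_0\cap[1,N]|}\leq e^{0.002N}
\]
for large $N$. Here we used $2\log(p+1)/p<0.0019$.

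By \eqref{prob}, the sequences of free digits that admit any relation \eqref{coinc} with the given data lie in an event of probability at most $3e^{-0.001N}$. Letting $N\to\infty$ completes the proof.
\end{proof}

From now on we fix one choice of the free digits for which the conclusion of Proposition~\ref{key} holds.

\subsection{Proof of Theorem~\ref{B}}
Let $R\subseteq R_0$ and $\theta=\theta_R$. We use the following observation. If $\sum_{n\geq1}e_nb^{-n}=0$ with integers $|e_n|\leq2D$, then all $e_n$ vanish. Indeed, since $2D<b-1$, the first non-zero term would exceed the sum of all later terms in absolute value.

\begin{lemma}\label{swap}
Let $(J,a)$ and $(J',a')$ be addresses of the same point. If $J=J'$, then $a=a'$. If $j\in J\setminus J'$ and $j'\in J'\setminus J$ with $j<j'$, then
\begin{equation}\label{digits}
a_n+Dt_{n-j}=a'_n+Dt_{n-j'},\qquad n\geq1,
\end{equation}
and $j'-j\in pR$.
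\end{lemma}

\begin{proof}
The first claim follows from \eqref{point} and the observation above. In the second case, Proposition~\ref{key} shows that $J\setminus J'=\{j\}$ and $J'\setminus J=\{j'\}$. So \eqref{digits} follows in the same way.

For $j'<n\leq j'+p$ we have $a'_n=0$ by \eqref{zero}, and $t_{n-j'}=0$ because $n-j'$ lies in block $0$. Both terms on the left of \eqref{digits} are non-negative, so $t_{n-j}=0$ for these $n$. Lemma~\ref{runs} gives $j'-j\in pR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We begin with the upper bounds. It suffices to prove them for $F_\theta$. Let $\xi$ be a point of the attractor, and let $\mathcal{J}$ be the family of sets $J$ that occur in its addresses. By Lemma~\ref{swap}, the addresses of $\xi$ are in bijection with $\mathcal{J}$. By Proposition~\ref{key}, any two members of $\mathcal{J}$ differ in at most two elements. So $\mathcal{J}$ is at most countable.

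Let $E$ be the set of integers that belong to some, but not all, members of $\mathcal{J}$. A member $J$ is determined by $J\cap E$. Take $j<j'$ in $E$ and consider the patterns
\[
\big(\mathbf{1}_J(j),\mathbf{1}_J(j')\big),\qquad J\in\mathcal{J}.
\]
By Proposition~\ref{key}, the patterns $(1,1)$ and $(0,0)$ do not both occur. If one of $(1,0)$ and $(0,1)$ were missing as well, then one coordinate would be constant, contrary to the definition of $E$. So both $(1,0)$ and $(0,1)$ occur, and Lemma~\ref{swap} shows that $j'-j\in pR$.

Hence, if $E$ is not empty, then $(E-\min E)/p$ is a clique of $R$. If $R$ has no infinite clique, then $E$ is finite, and so is $\mathcal{J}$. We also saw that no two elements of $E$ show all four patterns. The Sauer--Shelah lemma~\cite{sauer} states that a family of subsets of a finite set $E$ with this property has at most $|E|+1$ members. This proves (a).

We turn to the constructions. Let $I$ be a clique of $R$ with at least two elements, finite or infinite, and put $J_0=pI$. The set $J_0$ is spaced, so $(J_0,0)$ is an address of $\xi=\theta\sum_{j\in J_0}b^{-j}$. For $i\in J_0$ consider the pair
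\begin{equation}\label{other}
\big(J_0\setminus\{i\},\ (Dt_{n-i})_{n\geq1}\big).
\end{equation}
Its digits lie in $\{0,D\}\subseteq W$. We check \eqref{zero} for $j\in J_0\setminus\{i\}$. If $j<i$, then $j+p\leq i$, and the digits in question vanish because $t_l=0$ for $l\leq0$. If $j>i$, they vanish by Lemma~\ref{runs}. So \eqref{other} is an address, and by \eqref{point} it is an address of $\xi$. All these addresses have $J\subseteq p\mathbb{Z}$, so they are also addresses for $H_\theta$. Taking $I$ infinite completes the proof of (c).

The point $\xi$ has no further addresses. Indeed, let $(J,a)$ be an address of $\xi$, and suppose that there is $j\in J\setminus J_0$. Proposition~\ref{key}, applied to $(J,a)$ and \eqref{other}, shows that $i\notin J$ for every $i\in J_0$. Then $|J_0\setminus J|\geq2$, which contradicts the same proposition. Thus $J\subseteq J_0$ and $|J_0\setminus J|\leq1$, so $(J,a)$ is one of the addresses above. This proves the first claim of (b).

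Finally let $R$ be infinite. By \eqref{point}, the only address of $0$ is $(\emptyset,0)$. The point $\theta$ has the addresses $(\{0\},0)$ and $(\emptyset,(Dt_n)_{n\geq1})$, for both systems. By Proposition~\ref{key} and Lemma~\ref{swap}, a third address would have the form $(\{pk\},a')$ with $k\in R$, and \eqref{digits} would give $t_{n-pk}\leq t_n$ for all $n$. Then $m\in R$ and $m>k$ would imply $m-k\in R$. Hence $|R\cap[1,m]|\geq m/k-1$ for all $m\in R$, contrary to \eqref{thin}. So $\theta$ has exactly two addresses.
\end{proof}

\subsection{Proofs of Theorems~\ref{A} and~\ref{C}}
A \emph{tree} is a set $T$ of finite sequences of positive integers that is closed under taking prefixes. It is \emph{well-founded} if it contains no infinite chain of proper extensions. For a finite sequence $\sigma=(\sigma_1,\ldots,\sigma_k)$ let
\[
e(\sigma)=2^{\sigma_1}3^{\sigma_2}5^{\sigma_3}\cdots
\]
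be the corresponding product of powers of the first $k$ primes, with $e(\emptyset)=1$. The map $e$ is injective and increases under proper extension. Define
\[
R(T)=\{4^{e(\sigma')}-4^{e(\sigma)}:\ \sigma'\in T,\ \sigma\text{ is a proper prefix of }\sigma'\}\subseteq R_0.
\]
An element $4^u-4^v$ of $R_0$ determines $u$ and $v$. Its membership in $R(T)$ therefore depends on the membership of at most one sequence in $T$. So $T\mapsto R(T)$ is continuous for the product topologies.

\begin{lemma}\label{tree}
If $T$ contains a sequence of length $k$, then $R(T)$ has a clique with $k+1$ elements. The set $R(T)$ has an infinite clique if and only if $T$ is not well-founded.
\end{lemma}

\begin{proof}
If $\sigma$ runs through a chain in $T$, then the numbers $4^{e(\sigma)}$ form a clique. This proves the first claim and one direction of the second.

Conversely, let $i_0<i_1<\cdots$ be an infinite clique. After passing to a subsequence we may assume that the gaps $i_{k+1}-i_k$ increase. Write two consecutive gaps and their sum as
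\[
4^u-4^v,\qquad 4^{u'}-4^{v'},\qquad 4^{u''}-4^{v''},
\]
respectively. Then $u'\geq u$, and
\[
4^u+4^{u'}+4^{v''}=4^v+4^{v'}+4^{u''}.
\]
No carries occur in base $4$, so the multisets $\{u,u',v''\}$ and $\{v,v',u''\}$ coincide. Since $u'>v'$ and $u'\geq u>v$, we get $u'=u''$. Since $u>v$, we then get $u=v'$.

It follows that $i_{k+1}-i_k=4^{e(\sigma^{(k+1)})}-4^{e(\sigma^{(k)})}$ for all $k$, where each $\sigma^{(k)}\in T$ is a proper prefix of $\sigma^{(k+1)}$. Thus $T$ is not well-founded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $T$ be the tree of strictly decreasing sequences. It is well-founded and contains sequences of every length. By Lemma~\ref{tree}, the set $R=R(T)$ has cliques of every finite size but no infinite clique. By Theorem~\ref{B}, both $F_{\theta_R}$ and $H_{\theta_R}$ have finite multiplicity, and every positive integer occurs as a number of addresses. The choice $D=1$, $W=\{0,1\}$, $b=100$ gives the three maps in the theorem.

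For the last claim let $0<\alpha<1$. Take $W=\{0,1,\ldots,D\}$ and $b=\lceil D^{1/\alpha}\rceil$, so that $b\geq100D$ for large $D$. By Theorem~\ref{sx2}, the attractor of $H_{\theta_R}$ has Hausdorff dimension
\[
\frac{\log((D+1)^p+1)}{p\log b}.
\]
This tends to $\alpha$ as $D\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The argument is the same for both families. Let $\pi_\theta(\omega)$ be the point with address $\omega$. It depends continuously on $(\theta,\omega)$.

For $k\geq2$, consider the tuples $(\theta,\omega^1,\ldots,\omega^k)$ for which the words $\omega^i$ are distinct and the points $\pi_\theta(\omega^i)$ are equal. They form a relatively open subset of a compact metric space, and hence a $\sigma$-compact set. So the set of $\theta$ for which some point has at least $k$ addresses is $\sigma$-compact. Bounded multiplicity means that $\theta$ avoids one of these sets, which is a Borel condition.

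The analogous infinite tuples $(\theta,\omega^1,\omega^2,\ldots)$ form a Borel set. Its projection is the set of $\theta$ for which finite multiplicity fails. Thus finite multiplicity is a coanalytic condition.

The well-founded trees form a complete coanalytic subset of the space of trees~\cite[Theorem~27.1]{kec}. By Lemma~\ref{tree} and Theorem~\ref{B}(c), they are exactly the trees that the continuous map $T\mapsto\theta_{R(T)}$ sends to a parameter of finite multiplicity. Completeness follows.
\end{proof}

\subsection{Proof of Proposition~\ref{D}}
For a finite word $u$ let $f_u$ be the corresponding composition, and write its ratio as $b^{-\ell(u)}$. Suppose first that $f_u=f_v$ for two distinct words. Then neither is a prefix of the other, and the infinite concatenations of $u$ and $v$ are continuum many addresses of the fixed point of $f_u$. So we may assume that distinct words give distinct maps.

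Let $\Lambda_n$ be the set of words $u$ with $\ell(u)\geq n$ that have no proper prefix with this property. Every address has exactly one prefix in $\Lambda_n$. Moreover $n\leq\ell(u)<n+p$ for $u\in\Lambda_n$, and $\sum_{u\in\Lambda_n}b^{-s\ell(u)}=1$. Hence $|\Lambda_n|\leq b^{(n+p)s}$.

Since $K\subseteq[0,2]$, the sets $f_u(K)$ with $u\in\Lambda_n$ cover $K$ and have diameter at most $2b^{-n}$. Take the least $n$ with $2b^{-n}<1/q$, so that $b^n\leq2bq$. We see that a subset of $K$ whose distinct points have distance at least $1/q$ has at most $(2b^{p+1}q)^s$ elements.

Now take finitely many distinct addresses of a point $\xi$. For large $n$, their prefixes $u\in\Lambda_n$ are distinct. The number $b^{\ell(u)}f_u(0)$ lies in $q^{-1}\mathbb{Z}$, so
\[
f_u^{-1}(\xi)\in K\cap\big(b^{\ell(u)}\xi+q^{-1}\mathbb{Z}\big).
\]
The pair $(\ell(u),f_u^{-1}(\xi))$ determines $f_u$, and hence $u$. There are at most $p$ values of $\ell(u)$, and for each of them at most $(2b^{p+1}q)^s$ values of $f_u^{-1}(\xi)$. The bound follows. \qed

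\end{document}
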